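\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}\newcommand{\s}{\mathfrak s}
\newcommand{\Vol}{\operatorname{Vol}}\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\operatorname{id}}\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\LARGE\bf Unobstructed symplectic packing for reducible
hyperk\"ahler manifolds\\[1mm] and for fibrations by curves}
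\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Entov and Verbitsky showed that volume is the only obstruction to packing
balls into a K\"ahler torus or a hyperk\"ahler manifold of maximal holonomy.
Their proof deforms the complex structure until no proper subvariety of
positive dimension passes through a general point. We obtain the same
conclusion in two situations where such a deformation does not exist. The
first is a product of a torus and hyperk\"ahler manifolds of the known types.
Rational classes are allowed: once the volumes of the factors are fixed, only
finitely many degrees are excluded. The second is any compact K\"ahler
manifold fibered by curves of positive genus, with the K\"ahler class in an
explicit non-empty open cone. This includes Calabi--Yau manifolds with
holonomy $SU(n)$ for every $n\geq3$.
\end{abstract}

{\small\tableofcontents}

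\section{Introduction}

Gromov \cite{Gr} discovered that disjoint balls may fail to embed in a
symplectic manifold of larger volume. McDuff and Polterovich \cite{MP} related
this phenomenon to the K\"ahler cones of blow-ups. Following the work of
Latschev, McDuff and Schlenk \cite{LMS} on $T^4$, Entov and Verbitsky
\cite[Theorem 3.1]{EV1} proved that it never occurs for K\"ahler tori or for
hyperk\"ahler manifolds of maximal holonomy. They later extended the result to
ellipsoids \cite{EV2}. For sufficiently many equal balls, volume is the only
constraint in every closed rational symplectic manifold \cite{BH2}. Recently
the packing problem for a ball of dimension at least six was solved
\cite{OAI}.

The proof in \cite{EV1} needs a nearby complex structure for which the
manifold is not covered by proper subvarieties of positive dimension. This
fails for other basic Ricci-flat K\"ahler manifolds. Every small deformation
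of a product of two K3 surfaces is again a product, and every small
deformation of a Calabi--Yau manifold with $h^{2,0}=0$ is projective.

In this paper we prove unobstructed packing theorems for both kinds of
manifolds. For example, let $S$ be a K3 surface with a primitive polarization
of degree $2d$. The K\"ahler cone of the blow-up of $S\times S$ cannot give a
ball of capacity above $\sqrt{2d}$. We show that volume is the only constraint
for all capacities below $d$. For $d\geq5$ this settles every ball packing
problem in $S\times S$.

The strategy is as follows. Complex geometry is used only to place almost all
of the volume in a simple model, the product of a torus and a family of
punctured two-tori parametrized by a polytope. The models come from Lagrangian
fibrations in the first case and from Okounkov bodies in the second. The use
of Okounkov bodies to construct symplectic embeddings goes back to Kaveh
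\cite{Ka} and Witt Nystr\"om \cite{WN}. Here we must also keep a handle of the
fiber.

To pack the model we start from the main idea of \cite{OAI}: one handle,
combined with rearrangements of convex functions, allows a pointwise area
inequality to be replaced by an averaged one. In \cite{OAI} each ball must
already fit in all directions transverse to the handle. This fails for our
hyperk\"ahler models, whose torus fibers are much smaller than the balls.
{\bf The new step is a flattening operation} (Lemma~\ref{flat}), which wraps
one coordinate around a two-torus with an arbitrarily small loss of volume and
preserves convexity. It can therefore be repeated for all the torus
directions.

We do not prove that packings are unobstructed for every K\"ahler class on
these manifolds; see Question~\ref{question}. We now fix the terminology and
state the results.

\section{Preliminaries}\label{prelim}

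\noindent{\bf Symplectic conventions.}
We put $\Vol=\int\omega^n/n!$ and $x(z)=\pi|z|^2$ for $z\in\C$. The ball of
{\bf capacity} $r$ is $B^{2n}(r)=\{\sum x(z_j)\leq r\}$, and $D(r)=B^2(r)$.
An {\bf embedding} of a subset of a symplectic manifold means a symplectic
embedding of an open neighborhood of it. The ball packings of $M$ are
{\bf unobstructed} if every finite disjoint union of balls of total volume
less than $\Vol M$ embeds in $M$. The flow $\phi^t_K$ of a function $K$ is
generated by the vector field $\xi$ with $\omega(\xi,\cdot)=dK$.

On $\C^m$ we use the coordinates $p_j=x(w_j)$ and $\theta_j=\arg w_j/2\pi$, so
that $\omega_0=\sum dp_j\wedge d\theta_j$. For $P\subset\R^m_+=[0,\infty)^m$
put $X_P=\{w:p(w)\in P\}$, with interior $X_P^\circ$. A compact convex
$m$-dimensional polytope $P\subset\R_+^m$ is {\bf down-closed} if
$0\leq p'\leq p\in P$ implies $p'\in P$. An example is the simplex
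$\Delta(r)=\{\sum p_j\leq r\}$. We allow $m=0$.

\bigskip\noindent{\bf Rescaling near a fiber.}
Let $Z$ be the central fiber of a proper holomorphic submersion onto a
neighborhood of $0\in\C^m$. Trivialize the submersion smoothly, fix weights
$\gamma_j>0$, and put
\[
\Phi_t(z,w)=(z,t^{\gamma_1}w_1,\dots,t^{\gamma_m}w_m).
\]
As $t\to0$, the complex structures pulled back by $\Phi_t$ converge to the
product structure on $Z\times\C^m$. For a closed form $\omega$ the homotopy
formula gives $\Phi_t^*\omega=\omega|_Z+d\lambda_t$ with $\lambda_t\to0$. Both
limits are in $C^\infty$ on compact sets.

We combine this with {\bf Moser stability}: if $\Omega$ is symplectic and
$\lambda_t\to0$ in $C^\infty$ near a compact set, then for small $t$ this set,
with the form $\Omega$, embeds in any given neighborhood of itself with the
form $\Omega+d\lambda_t$.

\bigskip\noindent{\bf Tori and hyperk\"ahler manifolds.}
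A {\bf K\"ahler torus} is a torus with a K\"ahler symplectic form. Such a form
is equivalent to a linear one \cite[Proposition 6.1]{EV1}. A closed
hyperk\"ahler manifold $M$ of maximal holonomy is called {\bf IHS}. It is of
{\bf known type} if it is a K3 surface or a deformation of a Hilbert scheme of
a K3 surface, of a generalized Kummer manifold, or of one of the two O'Grady
examples. Let $\dim_\C M=2m$, and let $q$ be the
Bogomolov--Beauville--Fujiki form. It has signature $(3,b_2-3)$, and
$\int\alpha^{2m}$ is a constant multiple of $q(\alpha,\alpha)^m$. We use the
following results.

\begin{description}
\item[(H1)] The period map is surjective on each component of the
Teichm\"uller space \cite{Hu}. A class in the positive cone is K\"ahler if it
is positive on all rational curves \cite{Bo}.
\item[(H2)] In a deformation class of hyperk\"ahler forms, every class with
$q>0$ is represented, and cohomologous forms are isotopic \cite{AV}.
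\item[(H3)] Suppose that $[\omega]$ is not proportional to a rational class.
On a torus of dimension at least four, the orbit of a K\"ahler form $\omega$
under orientation-preserving diffeomorphisms is dense among the K\"ahler forms
of the same volume. On an IHS manifold the same holds for a hyperk\"ahler form
within its deformation class \cite[Theorem 9.2]{EV1}.
\item[(H4)] For the known types, the lattice $H^2(M,\Z)$ is even and has two
hyperbolic planes $U\oplus U$ as an orthogonal summand. Every primitive nef
integral $(1,1)$-class $f$ with $q(f,f)=0$ is the pullback of the hyperplane
class under a Lagrangian fibration $M\to\PP^m$, whose smooth fibers are
complex tori \cite{Mar,Mat,MO,MR}.
\end{description}

For a hyperk\"ahler form $\omega$ on an IHS manifold put
\[
\dv\omega=\inf\{q(\omega,e):e\in H^2(M,\Z),\ q(\omega,e)>0\},\qquad
R(M,\omega)=\frac{q(\omega,\omega)}{2\dv\omega}.
\]
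Thus $R=\infty$ unless $[\omega]$ is proportional to a rational class. For a
K3 surface and a primitive integral class of square $2d$ we have $R=\Vol=d$.

\bigskip\noindent{\bf Curves in K\"ahler manifolds.}
Let $(X,\omega)$ be a compact connected K\"ahler manifold of complex dimension
$m+1\geq2$. A connected curve $C\subset X$ is a {\bf smooth fiber} if
$C=w^{-1}(0)$ for a proper holomorphic submersion $w$ of a neighborhood of $C$
onto a ball in $\C^m$. We normalize $d^c$ by $d^c\log|z|^2=d\theta$, and call
$\varphi$ {\bf $\omega$-psh} if it is quasi-plurisubharmonic and
$\omega+dd^c\varphi\geq0$. Put
\[
\s(\omega,C)=\sup\{r:\text{some $\omega$-psh function equals }
r\log|w|^2+O(1)\text{ near }C\}.
\]
This number is at least the Seshadri constant of $[\omega]$ along $C$. It is a
concave, hence continuous, function on the K\"ahler cone.

\section{Main results}

\subsection{Products of tori and hyperk\"ahler manifolds}

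\begin{theorem}\label{mainA}
Let $M=T\times M_1\times\dots\times M_l$, $\dim_\R M=2n>0$, carry the product
form, where $T$ is a K\"ahler torus or a point and each $M_i$ is an IHS
manifold of known type with a hyperk\"ahler form $\omega_i$. A finite disjoint
union of balls of capacities less than $\min_iR(M_i,\omega_i)$ embeds in $M$
if and only if its volume is less than $\Vol M$. In particular, the ball
packings of $M$ are unobstructed if
\begin{equation}\label{cond}
n!\,\Vol M\leq R(M_i,\omega_i)^n\quad\text{for all }i.
\end{equation}
\end{theorem}

For $l=0$ this is the theorem of \cite{EV1} on tori. The proof is in
Section~\ref{deduction}.

\begin{corollary}
(A) Fix the manifolds in Theorem~\ref{mainA} and their volumes. There is $d_0$
such that the ball packings of $M$ are unobstructed unless some $[\omega_i]$
is proportional to a primitive integral class $h$ with $q(h,h)<d_0$.

(B) Let $S$ be a K3 surface whose K\"ahler class is primitive integral of
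square $2d$. The ball packings of $S^l$ are unobstructed if $d^l\geq(2l)!$.
Those of $S\times T^{2k}$ are unobstructed for every K\"ahler form on $T^{2k}$
of volume at most $d^{k+1}/(k+2)!$.
\end{corollary}

\begin{proof}
The volume of $M_i$ determines $q(\omega_i,\omega_i)$. If $[\omega_i]$ is
proportional to a primitive class $h$, then
$R(M_i,\omega_i)=\sqrt{q(\omega_i,\omega_i)\,q(h,h)}/(2\dv h)$, and $\dv h$
divides the discriminant of the lattice. This gives (A). Part (B) is
\eqref{cond} with $R=d$.
\end{proof}

\subsection{Fibrations by curves}

\begin{theorem}\label{mainB}
Let $C$ be a smooth fiber of positive genus in a compact connected K\"ahler
manifold $(X,\omega)$. A finite disjoint union of balls of capacities less
than $\s(\omega,C)$ embeds in $X$ if and only if its volume is less than
$\Vol X$.
\end{theorem}

The proof is also in Section~\ref{deduction}.

\begin{corollary}\label{cone}
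Let $\pi:X\to Y$ be a holomorphic map of compact connected K\"ahler manifolds,
$\dim_\C X=n\geq2$, whose general non-empty fiber is a curve of positive
genus. Then there is an open cone of K\"ahler classes on $X$ for which ball
packings are unobstructed. For any K\"ahler forms $\omega_X,\omega_Y$, this
cone contains $[\omega_X+t\pi^*\omega_Y]$ for all large $t$.
\end{corollary}

\begin{proof}
Let $C$ be a component of the fiber over a general point of $\pi(X)$, and take
the cone $\{\s(\omega,C)^n>\int\omega^n\}$. Pulling back an $\omega_Y$-psh
function with an isolated logarithmic pole at that point gives
$\s(\omega_X+t\pi^*\omega_Y,C)\geq ct$ with $c>0$. On the other hand,
$\int(\omega_X+t\pi^*\omega_Y)^n=O(t^{n-1})$.
\end{proof}

No assumption is made on the singular fibers or on the existence of a section,
so the corollary applies to every elliptically fibered Calabi--Yau manifold.
For instance, a general hypersurface of bidegree $(3,n)$ in
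$\PP^2\times\PP^{n-1}$, $n\geq3$, has holonomy $SU(n)$ and is fibered by plane
cubics. Let $h_1,h_2$ be the hyperplane classes. For the class $ah_1+bh_2$ with
$a,b>0$ we have $\s\geq b$. Hence its ball packings are unobstructed if
\[
b^2\geq3nab+\tfrac12n^2(n-1)a^2.
\]
For the bicubic threefold it suffices that $b\geq10a$.

\begin{remark}
The genus assumption cannot be dropped: the Gromov width of $S^2\times Y$ is
at most the area of $S^2$ \cite[Theorem 1.17]{Lu}.
\end{remark}

\begin{question}\label{question}
Are ball packings unobstructed in every closed Ricci-flat K\"ahler manifold?
Our results leave open, for example, the product of a fixed polarized K3
surface and a very large torus.
\end{question}

\section{Toric families of surfaces}

\begin{definition}
Let $P\subset\R^m_+$ be compact and convex. A {\bf toric family} over $P$
consists of one-forms $\Gamma_p$ on an oriented surface, with $d\Gamma_p>0$,
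and compact subsurfaces $S_p$ of genus one with connected boundary. Both depend
smoothly on $p$ in a neighborhood of $P$. The {\bf area function} is
$p\mapsto\int_{S_p}d\Gamma_p$. The {\bf total space} is
$\{(z,w):w\in X_P,\ z\in S_{p(w)}\}$ with the form $\omega_0+d\Gamma$, where
$\Gamma=\Gamma_{p(w)}$ is regarded as a one-form on the product.
\end{definition}

This form is symplectic, since its top power is
$(m+1)\,\omega_0^m\wedge d\Gamma_p$.

\subsection{Proofs of Theorems \ref{mainA} and \ref{mainB}}\label{deduction}

Both theorems follow from the next two statements.

\begin{theorem}\label{models}
(A) Let $(M,\omega)$ be an IHS manifold of known type with a hyperk\"ahler
form, $\dim_\C M=2m$. Given $r<R(M,\omega)$ and $V<\Vol M$, there are a
K\"ahler torus $Z$ of real dimension $2m$ and a number $R>r$ such that
$Z\times B^{2m}(R)$ has volume greater than $V$ and embeds in $M$.

(B) Let $X$ and $C$ be as in Theorem~\ref{mainB}. Given $0<r<\s(\omega,C)$ and
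$V<\Vol X$, there are a down-closed polytope $P\supset\Delta(r)$, a continuous
concave function $H>0$ on $P$ with $\int_PH>V$, and a toric family over $P$
with area function greater than $H$, whose total space embeds in $X$ with
codimension zero.
\end{theorem}

Parts (A) and (B) are proved in Sections~\ref{secHK} and~\ref{secOk}.

\begin{theorem}\label{packing}
Let $Y$ be a product of $k\geq0$ symplectic two-tori. Let $P\supset\Delta(r)$
be a down-closed polytope, $H>0$ a continuous concave function on $P$, and $W$
the total space of a toric family over $P$ with area function greater than
$H$. Then every finite disjoint union of balls of capacities less than $r$ and
total volume less than $\Vol Y\cdot\int_PH$ embeds in $Y\times W$.
\end{theorem}

The proof occupies Sections~\ref{secBack} and~\ref{secPack}.

\begin{proof}[Proofs of Theorems \ref{mainA} and \ref{mainB}]
The volume condition is clearly necessary. Theorem~\ref{mainB} follows from
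Theorem~\ref{models}(B) and Theorem~\ref{packing} with $k=0$.

For Theorem~\ref{mainA}, apply Theorem~\ref{models}(A) to each $M_i$. It then
suffices to pack the balls in a neighborhood of $Y'\times X_P$. Here
$Y'=T\times\prod Z_i$ is a K\"ahler torus, $P$ is a product of simplices whose
sizes exceed all the capacities, and $\Vol(Y'\times X_P)$ exceeds the volume
of the balls.

If the class of $Y'$ is proportional to a rational one, the normal form of an
integral alternating matrix shows that $Y'$ is a product of two-tori. Write
$Y'=Y\times T^2$. Removing a small disc from $T^2$ gives a toric family with
constant area function, and Theorem~\ref{packing} applies.

Otherwise, first pack the balls using a product form of the same volume on
$Y'$. By (H3), this form is a limit of forms equivalent to the given one.
Closed two-forms on balls are exact, so Moser stability finishes the proof.
\end{proof}

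\subsection{A sketch of the proof of Theorem \ref{packing}}

We view the balls as a family of discs in the last coordinate, whose total
area $\rho$ is a convex function of the other action coordinates. One at a
time, we wrap $k$ of these coordinates around the factors of $Y$. Each step
replaces $\rho$ by a convex function with almost the same integral. In the end
$\rho$ is a function on $Y\times X_P$ which is smaller than $H$ on average. The
handle of the toric family turns this averaged inequality into an embedding.

\section{Background on Hamiltonian constructions}\label{secBack}

This section adapts Sections 2 and 3 of \cite{OAI}. The main addition is
Lemma~\ref{fixed}(A), which lets the fiber have torus factors.

\subsection{Comparing toric families}

\begin{lemma}\label{transfer}
If the area function of one toric family over $P$ is everywhere smaller than
that of another, then the first total space embeds in the second.
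\end{lemma}

\begin{proof}
Denote the families by $(S_p,\Gamma_p)$ and $(S'_p,\Gamma'_p)$. Remove a collar
of suitable area from $S_p'$ and apply Moser's theorem with parameters. This
gives a smooth family of embeddings $e_p$ of a neighborhood of $S_p$ in the
interior of $S'_p$, inducing isomorphisms on $H^1$, with
$e_p^*d\Gamma'_p=d\Gamma_p$.

Since $\partial S'_p$ is connected, every class in $H^1(S'_p,\R)$ contains a
closed form $\beta$ supported in the interior. The time-one flow of the vector
field $d\Gamma'_p$-dual to $\beta$ changes $\Gamma'_p$ by a closed form of
class $[\beta]$. Composing $e_p$ with such flows, we arrange that
$e_p^*\Gamma'_p-\Gamma_p$ is exact. The pullback of $\Gamma'$ under
$(z,p)\mapsto(e_p(z),p)$ is then $\Gamma+dh+\sum b_j\,dp_j$ for some functions
$h,b_j$ of $(z,p)$. The map
\[
(z,w)\mapsto\big(e_p(z),e^{2\pi ib_1}w_1,\dots,e^{2\pi ib_m}w_m\big)
\]
is injective and symplectic, because the extra terms $db_j\wedge dp_j$ and
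$dp_j\wedge db_j$ cancel.
\end{proof}

\subsection{Wrapping around a handle}

The idea of winding a large domain around a small torus is due to Polterovich;
see \cite{Gu}. We also use the following standard fact \cite{Tr,Sch}. For all
$L,\eps>0$ there is an area-preserving embedding
\begin{equation}\label{iota}
\iota=(s,\tau):D(L)\to(0,\infty)\times(0,1)\quad\text{with}\quad
s(z)<x(z)+\eps.
\end{equation}
For a function $K$ with complete flow on a symplectic manifold $F$, the map
\[
A_K(s,\tau,w)=(s+K(w),\tau,\phi^\tau_K(w))
\]
is a symplectomorphism of $\R\times(0,1)\times F$ with the form
$ds\wedge d\tau+\omega_F$.

Let $\Sigma$ be the torus $(\R/\Z)^2$, with coordinates $(\sigma,\tau)$, minus
the segment $[\frac13,\frac23]\times\{0\}$. Fix a smooth function $\chi$ that
vanishes on $[-\frac13,\frac13]$ and satisfies $\chi(\sigma+1)=\chi(\sigma)+1$.
The form $\lambda=\sigma\,d\tau-d(\chi(\sigma)\tau)$, defined for $0<\tau<1$,
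extends to a primitive of $d\sigma\wedge d\tau$ on $\Sigma$.

\begin{proposition}\label{wrap}
Let $\rho\geq0$ be a bounded continuous function on $F$. Let $H,K$ be smooth
functions, $\inf H>0$, whose flows are complete and preserve $\rho$, $H$ and
$K$. Let $\Psi_t$, $0\leq t\leq1$, be a Hamiltonian isotopy of $F$ from the
identity to a map $\Psi$ with
\begin{equation}\label{ineq}
(K+\rho-H)\circ\Psi\leq K-\eps,\qquad\eps>0.
\end{equation}
Then $\{x(z)\leq\rho(w)\}\subset\C\times F$ embeds in
$(\Sigma\times F,\omega_F+d(H\lambda))$. The embedding moves $w$ only by the
flows of $H$ and $K$ and by the maps $\Psi_t^{\pm1}$.

If $H=b$ is constant, the target lies in the product of the torus
$\R/b\Z\times\R/\Z$ and $F$. In this case the embedding equals
$\iota\times\id$, with $\iota$ as in \eqref{iota}, over the open set where $K$
and the Hamiltonians of $\Psi_t$ vanish identically.
\end{proposition}

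\begin{proof}
The map $A_K\circ(\iota\times\id)$ sends our set into the open set
$N=\{K<s<K+\rho+\eps\}$. Put $g=A_H\circ(\id\times\Psi)$. By \eqref{ineq}, $g$
sends $\{s>K\}$ into $\{s>K+\rho+\eps\}$. Hence $N$ meets each $g$-orbit at
most once. It remains to construct a symplectic immersion of
$\R\times(0,1)\times F$ in $\Sigma\times F$ whose fibers are the $g$-orbits.

Define
\[
\Theta(s,\tau,w)=\big(\sigma,\tau,\phi_H^{-\chi(\sigma)\tau}(w)\big),
\qquad\sigma=s/H(w).
\]
The pullbacks of $d(H\lambda)$ and $\omega_F$ are
$ds\wedge d\tau-dH\wedge d(\chi\tau)$ and $\omega_F+dH\wedge d(\chi\tau)$. So
$\Theta$ is symplectic, and its fibers are the orbits of $A_H$. For
$|s|<s_0:=\frac13\inf H$ it is defined for all $\tau\in\R/\Z$.

Reparametrize the isotopy as $\Psi^s$, equal to $\Psi$ for $s\leq s_0/3$ and to
the identity for $s\geq2s_0/3$, and let $G_s$ be its Hamiltonian. The map
\[
U(s,\tau,w)=\big(s,\tau-G_s(\Psi^sw),\Psi^sw\big)
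\]
is a symplectomorphism of $\R\times\R/\Z\times F$. The set $\{0\leq s<H\}$ is a
fundamental domain for $g$, and $\Theta\circ U$ is injective on it. Near $s=0$
we have
$\Theta\circ U\circ g=\Theta\circ g=\Theta\circ(\id\times\Psi)=\Theta\circ U$.
Thus $\Theta\circ U$ extends from this domain to the required $g$-invariant
immersion. The last assertions follow from the formulas.
\end{proof}

\subsection{Rearrangements}\label{rearr}

The increasing rearrangement of a continuous convex function on $[0,L]$ is
\[
f^*(r)=\min_{0\leq c\leq L-r}\max\{f(c),f(c+r)\}.
\]
It has the same distribution and maximum as $f$, and no larger modulus of
continuity. The map $f\mapsto f^*$ preserves order and does not increase
uniform or $L^2$ distances.

Let $\Pi=B\times P$, with coordinates $(y,p)$, where $B=\prod_{i=1}^k[0,a_i]$
and $P$ is a down-closed polytope. Denote by $\cR_j$ the rearrangement in the
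$j$-th variable, and put $\cR=\cR_{k+m}\cdots\cR_1$. The formula for $f^*$
shows that $\cR_j$ preserves joint continuity, joint convexity and the property
of being nondecreasing in another variable \cite[Section 2.1]{OAI}. Thus
$\cR f$ is nondecreasing in every variable.

We quote the planar rearrangement lemma of \cite[Section 2.3]{OAI}.

\begin{lemma}\label{planar}
Let $f_v$ be a jointly continuous family of convex functions on $[0,1]$, with
$v$ in a compact convex set, and let $\eps>0$. There is a smooth family of
Hamiltonian isotopies, supported in a common compact subset of the interior of
$D(1)$, whose time-one maps satisfy
$f_v(x(\psi_vz))\leq f_v^*(x(z))+\eps$ on $D(1)$.\qed
\end{lemma}

A {\bf marking} of a two-torus $T_i$ is an embedding of $D(a_i)$ in it. It
defines a continuous function $y_i:T_i\to[0,a_i]$, equal to $x$ on the disc and
to $a_i$ outside. Put $F=T_1\times\dots\times T_k\times X_P^\circ$. We regard
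functions on $\Pi$ as functions on $F$ by means of $(y,p)$.

A smooth function or family on $\Pi$ is {\bf regular} if, for each $i$, it is
independent of $y_i$ near $y_i=a_i$. Regular functions are smooth on $F$, their
flows preserve $(y,p)$, and they are uniformly dense in $C(\Pi)$. A smooth
family becomes regular after a $C^0$-small reparametrization of each $[0,a_i]$.

\begin{lemma}\label{lift}
For a continuous convex function $f$ on $\Pi$ and $\eps>0$ there is a
Hamiltonian diffeomorphism $\Psi$ of $F$ with $f\circ\Psi\leq\cR f+\eps$.
\end{lemma}

\begin{proof}
It suffices to treat one $\cR_j$ and then compose the resulting maps. Let $v$
denote the other variables, and let $[0,L(v)]$ be the slice of $\Pi$ over $v$.
For small $\eta>0$ choose a regular function $\ell$ with $L-\eta<\ell<L$. Apply
Lemma~\ref{planar} to the functions $r\mapsto f(v,rL(v))$ over the convex set
$\{L\geq2\eta\}$. Make the family regular and rescale it to the discs
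$D(\ell(v))$. Multiply its Hamiltonians by a regular cutoff in $v$ that is
supported in $\{L>2\eta\}$ and equals $1$ on $\{L\geq3\eta\}$.

We obtain a Hamiltonian on $F$ whose flow preserves $v$ and acts on the $j$-th
factor by the given planar isotopies (compare \cite{BH1}). For small $\eta$ the
desired inequality follows from uniform continuity wherever $L\geq3\eta$ and
the $j$-th variable is at most $\ell$. At all other points $\cR_jf$ is within
$o(1)$ of the maximum of $f$ on the slice, so the inequality holds there too.
\end{proof}

\begin{lemma}\label{fixed}
Let $f$ be continuous and convex on $\Pi$ and nonincreasing in each $y_i$, with
mean value $\bar f$. For $0<\delta<1$ there is a unique continuous convex
solution of
\[
u=\cR\big((1-\delta)u+\delta f\big).
\]
It depends continuously on $f$, and $K=(1-\delta)u/\delta$ satisfies
$\cR(K+f)=K+u$.

(A) As $\delta\to0$, the mean of $u(y,\cdot)$ over $P$ tends to $\bar f$
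uniformly in $y$. The convergence is uniform for $f$ in a compact family.

(B) Suppose that $\bar f\leq-2d<0$, and that $f\leq-2d$ whenever
$p\notin\kappa P$, where $0<\kappa<1$. Then $u<-d$ for small $\delta$.
\end{lemma}

\begin{proof}
The right-hand side is a $(1-\delta)$-contraction in the uniform norm. This
gives existence, uniqueness and continuity in $f$. The identity for $K$ follows
by homogeneity. The solution is nondecreasing, has mean $\bar f$, and satisfies
$|u|\leq\max|f|$. Its modulus of continuity in each $y_i$ is at most that of
$f$, because the contraction preserves this condition.

(A) Let $Eu$ be the average of $u$ over $B$, and put
$\mathcal V(u)=\|u-Eu\|_{L^2}^2$. Rearrangement in a $y$-variable preserves $Eu$
and $\|u\|_{L^2}$, hence $\mathcal V$. Rearrangement in a $p$-variable does not
increase $\mathcal V$, which is a constant multiple of
\[
\iint_{B\times B}\|u(y,\cdot)-u(y',\cdot)\|^2_{L^2(P)}\,dy\,dy'.
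\]
For fixed $p$, the function $u$ is nondecreasing on the box $B$ and $f$ is
nonincreasing. By Chebyshev's integral inequality, applied in each variable in
turn, their covariance is nonpositive. Therefore
\[
\mathcal V(u)\leq(1-\delta)^2\mathcal V(u)+\delta^2\mathcal V(f),
\]
so $\mathcal V(u)\leq\delta\mathcal V(f)$. This proves convergence in $L^2(B)$,
and equicontinuity in $y$ makes it uniform.

(B) We now follow the maximum argument of \cite{OAI}. By (A) and monotonicity,
$u(y,0)\leq-3d/2$ for small $\delta$. Suppose that $\mu=\max u\geq-d$. If
$p\notin\kappa P$, then $(1-\delta)u+\delta f<\mu$. If $p\in\kappa P$, then
convexity gives
\[
u(y,p)\leq\kappa\mu+(1-\kappa)u(y,0)\leq\mu-(1-\kappa)d/2,
\]
so again $(1-\delta)u+\delta f<\mu$ for small $\delta$. This is impossible,
since $\cR$ preserves the maximum.
\end{proof}

\section{Symplectic packing of toric families}\label{secPack}

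Let $Y=T_1\times\dots\times T_k$, where $T_i$ has area $b_i$, and fix numbers
$0<a_i<b_i$.

\subsection{Flattening}

For $0\leq i\leq k$ put
\[
\Pi_i=[0,a_1]\times\dots\times[0,a_i]\times\R_+^{k-i}\times P.
\]
A continuous convex function $\rho$ on $\Pi_i$ is {\bf $L$-admissible} if it is
nonincreasing in the first $i$ variables, strictly decreasing in each of the
$k-i$ unbounded variables, and negative when the sum of the unbounded variables
is at least $L$. Given markings of $T_1,\dots,T_i$, put
\[
W(\rho)=\{x(\zeta)\leq\rho\}\subset
T_1\times\dots\times T_i\times\C^{k-i}\times X_P^\circ\times\C.
\]
Here $\zeta$ is the last coordinate, and the unbounded variables are the
functions $x$ on the factors of $\C^{k-i}$. We write $\rho_+=\max(\rho,0)$.

\begin{lemma}\label{flat}
Let $\rho$ be $L$-admissible on $\Pi_i$, $i<k$, and let $\eps>0$. There are a
marking of $T_{i+1}$ and an $(L+2)$-admissible function $\rho'$ on $\Pi_{i+1}$
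such that $W(\rho)$ embeds in $W(\rho')$ and, for every $p\in P$,
\[
\int\rho'_+\leq\int\rho_++c\,\eps,\qquad
\sup\rho'_+\leq c\,(\sup\rho_++\eps).
\]
The integrals and suprema are over the first $k$ variables, and $c$ depends
only on $L,a_1,\dots,a_k$.
\end{lemma}

\begin{proof}
Put $a=a_{i+1}$ and $b=b_{i+1}$. Let $u$ be the $(i+1)$-st variable, $v$ the
collection of all the others, and $|v|$ the sum of the unbounded variables in
$v$.

\smallskip\noindent{\bf Step 1: the function $\rho'$.}
For $r,t\geq0$ define
\[
h(v,r)=\min\{u\geq0:\rho(v,u)\leq r\},\qquad G(v,t)=\int_0^1h(v,st)\,ds.
\]
The function $h$ is continuous, convex and at most $L$. It is nonincreasing in
$r$ and in the variables other than $p$, and it vanishes for large $r$. Hence
$G$ is continuous and {\it jointly convex in $(v,t)$}. As a function of $t$ it
tends to zero, and it decreases strictly where it is positive. Put
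\[
t(v)=\min\{t\geq0:G(v,t)\leq a\}.
\]
This function is continuous, and it is convex because its epigraph is
$\{G\leq a\}$. It is nonincreasing in the variables other than $p$ and vanishes
for $|v|\geq L$. Moreover,
\begin{equation}\label{mean}
\int_0^{t(v)}h(v,r)\,dr=a\,t(v),\qquad h(v,r)\leq a\quad\text{for }r\geq t(v).
\end{equation}
Computing areas by slices in $r$, we get
\begin{equation}\label{area}
\int_0^a\max\{\rho(v,u),t(v)\}\,du
=a\,t(v)+\int_{t(v)}^\infty h(v,r)\,dr=\int_0^\infty\rho_+(v,u)\,du.
\end{equation}
Define
\[
t'(v)=t(v)+\eps(L+1-|v|),\qquad\rho'(v,u)=\max\{\rho(v,u),t'(v)\}.
\]
Then $\rho'$ is $(L+2)$-admissible, and $\rho'_+=0$ for $|v|\geq L+1$. Both
estimates follow from \eqref{area}, which also gives
$a\,t(v)\leq L\sup\rho_+$.

\smallskip\noindent{\bf Step 2: the embedding.}
Let $F$ be the open subset $\{|v|<L\}$ of the product of all the factors except
the $(i+1)$-st, and put $r=x(\zeta)$. If $z$ is the $(i+1)$-st coordinate, then
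\[
W(\rho)\subset\{x(z)\leq h(v,r)\}\subset\C\times F.
\]
On the compact convex set $\{|v|\leq L\}$ choose a regular function $\ell$ with
$t<\ell<t'$. The functions $h_v(s)=h(v,s\ell(v))$ on $[0,1]$ are convex and
nonincreasing, with mean at most $a$.

Fix $0<\eta<(b-a)/10$. Apply Lemma~\ref{fixed}(A) with the box $[0,1]$ and with
a point as the polytope. It gives a continuous family of convex functions $K_v$
such that $(K_v+h_v)^*\leq K_v+a+\eta$. Apply Lemma~\ref{planar} to $K_v+h_v$,
make the family regular, and rescale it to the discs $D(\ell(v))$ in the
$\zeta$-plane. We obtain a Hamiltonian isotopy of $F$, supported in
$\{r<\ell(v)\}$ and preserving $v$. Let $\Psi$ be its time-one map.

Extend $K_v(r/\ell(v))$ to a continuous function of $(v,r)$ that vanishes near
$\{r\geq t'(v)\}$. Approximate it by a regular function $K$ with the same
property. If all the approximations are fine enough, then
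\[
(K+h)\circ\Psi\leq K+a+9\eta\leq K+b-\eta
\]
for $r\leq\ell(v)$. For $r\geq\ell(v)$ the same inequality holds because
$\Psi=\id$ and $h\leq a$ there.

Proposition~\ref{wrap}, with $H=b$, now embeds $W(\rho)$ in $T_{i+1}\times F$.
Choose $\iota$ in \eqref{iota} with error $\eta$, on a disc containing both
$D(L)$ and $D(a)$, and mark $T_{i+1}$ by $\iota|_{D(a)}$. The embedding
preserves $v$ and the condition $r<t'(v)$, so points satisfying this condition
land in $W(\rho')$. A point of $W(\rho)$ with $r\geq t'(v)$ has $x(z)\leq a$ by
\eqref{mean}, and it is mapped by $\iota\times\id$. Its image has
$y_{i+1}=x(z)$ and $r\leq\rho(v,y_{i+1})$, so it also lies in $W(\rho')$.
\end{proof}

\subsection{Proof of Theorem \ref{packing}}

Let $r_1,\dots,r_N$ be the capacities, and choose $\kappa<1$ with
$\max r_j<\kappa r$. Choose the $a_i$ so close to the $b_i$ that the total
volume $V$ of the balls satisfies $V<a_1\cdots a_k\int_PH$.

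On $\Pi_0$, with coordinates $(u,p)$, put
$\rho^j=(r_j-\sum u_i-\sum p_i)_+$. Then $V=\sum_j\int\rho^j$, and the $j$-th
ball lies in $\{x(\zeta)\leq\rho^j\}$. Fix $\eps>0$ and put $\eta=\eps/(5N)$.
Choose smooth functions $K_j(u,p)$ within $\eta$ of $\sum_{j'<j}\rho^{j'}+3j\eta$.
Map the $j$-th ball by $A_{K_j}\circ(\iota\times\id)$, where $\iota$ acts on
$\zeta$ with error $\eta$. The images are disjoint and lie in
$\{0<s<\sum\rho^j+\eps\}$. Returning to $\C$ by
$\zeta=\sqrt{s/\pi}\,e^{2\pi i\tau}$, we see that the balls embed disjointly in
$W(\rho_0)$, where
\[
\rho_0=\sum_j\rho^j+\eps\Big(1+\max_jr_j-\sum_iu_i\Big).
\]
This function is $(2+\max r_j)$-admissible, and $(\rho_0)_+=O(\eps)$ for
$p\notin\kappa P$.

Apply Lemma~\ref{flat} $k$ times, and let $\rho$ be the positive part of the
resulting function on $\Pi_k=B\times P$. It is convex and nonincreasing in $y$.
We have $\int\rho\leq V+O(\eps)$, and $\rho=O(\eps)$ for $p\notin\kappa P$. For
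small $\eps$, the function $f=\rho-H$ therefore satisfies the hypotheses of
Lemma~\ref{fixed}(B) with some $d>0$. Together with Lemma~\ref{lift}, this
gives $K$ and $\Psi$ on $F=Y\times X_P^\circ$ with
\[
(K+\rho-H)\circ\Psi\leq K-d/2.
\]
Replace $K$ by a close regular function, and $H$ by a close smooth function of
$p$ that is still positive and smaller than the area function of $W$. Then
\eqref{ineq} holds, and Proposition~\ref{wrap} embeds the balls in
\[
Y\times\big(\Sigma\times X_P^\circ,\ \omega_0+d(H\lambda)\big).
\]
Their image is compact, so we may replace $\Sigma$ by a compact subsurface of
genus one with connected boundary. The second factor is then contained in the
total space of a toric family with area function less than $H$.
Lemma~\ref{transfer} embeds it in $W$.\qed

\begin{remark}
The proof used only that the $\rho^j$ are continuous, convex, nonincreasing and
supported in a simplex of size less than $r$. Hence in Theorems~\ref{mainA}
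and~\ref{mainB} each ball may be replaced by an ellipsoid
$\{\sum x(z_i)/c_i\leq1\}$, or by a finite union of such ellipsoids, provided
that all the $c_i$ obey the stated capacity bound.
\end{remark}

\section{A model for an IHS hyperk\"ahler manifold}\label{secHK}

\begin{lemma}\label{isotropic}
In the setting of Theorem~\ref{models}(A) there is a primitive class
$f\in H^2(M,\Z)$ with $q(f,f)=0$, $q(\omega,f)>0$ and
\[
R_f:=\frac{q(\omega,\omega)}{2q(\omega,f)}>r.
\]
\end{lemma}

\begin{proof}
Suppose that $[\omega]$ is not proportional to a rational class. By (H2) and
(H3), its orbit under the isometries of the lattice is dense in the quadric
$\{q=q(\omega,\omega)\}$. So $q(\omega,\cdot)$ takes arbitrarily small positive
values on the orbit of any primitive isotropic class.

Now let $[\omega]$ be proportional to an integral class $h$. Identify
$U\oplus U$ with the lattice of integral $2\times2$ matrices with the quadratic
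form $2\det$. The group $SL(2,\Z)\times SL(2,\Z)$ acts by isometries and can
make the component of $h$ in this summand diagonal. Thus there is a hyperbolic
plane orthogonal to $h$. Let $e_1,e_2$ be its standard isotropic basis. Its
orthogonal complement contains an integral class $e$ with
$q(\omega,e)=\dv\omega$. The class $f=e+e_1-\frac12q(e,e)\,e_2$ is primitive and
isotropic, and $R_f=R(M,\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{models}(A)]
Take $f$ from Lemma~\ref{isotropic}, and fix $r<R<R'<R_f$. The orthogonal
complement of $[\omega]$ and $f$ has signature $(2,b_2-4)$, so it contains a
positive plane. Perturb this plane inside $f^\perp$ so that the only integral
classes orthogonal to it are the multiples of $f$. By (H1), the perturbed plane
is the period of a complex structure $J$ in the deformation class determined by
$\omega$. Write
\[
[\omega]=\alpha+[\Re\sigma],
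\]
where $\alpha$ has type $(1,1)$ and $\sigma$ is a holomorphic two-form. We have
$q(\alpha,f)=q(\omega,f)$, and for a small perturbation
$q(\alpha,\alpha)>2R'q(\alpha,f)$.

Replacing $J$ by $-J$ if necessary, we may assume that $\alpha$ lies in the
positive cone. The class of every curve is dual to a multiple of $f$, so by
(H1) the K\"ahler cone is the whole positive cone. Hence $f$ is nef, and both
$\alpha$ and $\alpha-R'f$ are K\"ahler classes. Let $\beta$ be a K\"ahler form
in $\alpha-R'f$, and let $\pi:M\to\PP^m$ be the fibration given by (H4).

Choose affine coordinates centered at a regular value of $\pi$, with fiber $Z$.
Let $\beta_t$ be the Fubini--Study form $dd^c\log(t^2+|w|^2)$, and put
\[
\omega_t=\beta+\Re\sigma+R'\pi^*\beta_t.
\]
This form tames $J$ and represents $[\omega]$. The same is true of the sum of
$\Re\sigma$ and the Ricci-flat K\"ahler form in $\alpha$, and that sum is a
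hyperk\"ahler form in the deformation class of $\omega$. By Moser's theorem and
(H2), $\omega_t$ is isotopic to $\omega$. This use of the $(2,0)$-part comes
from \cite{EV1}.

Rescale near $Z$ as in Section~\ref{prelim}, with all weights equal to one.
Since $\sigma|_Z=0$, the forms $\Phi_t^*\omega_t$ differ from
$\beta|_Z+R'\beta_1$ by differentials of forms tending to zero. The manifold
$(\C^m,R'\beta_1)$ is the open ball of capacity $R'$. By Moser stability,
$(Z,\beta|_Z)\times B^{2m}(R)$ embeds in $M$.

It remains to compare volumes. The class $f'=[\omega]-R_ff$ is isotropic, so
$\int(sf'+tf)^{2m}$ is a multiple of $s^mt^m$. As $f^m$ is dual to $Z$, we get
\[
\Vol M=\frac1{(2m)!}\binom{2m}{m}R_f^m\int_Z\omega^m
=\Vol Z\cdot\frac{R_f^m}{m!}.
\]
Thus $\Vol(Z\times B^{2m}(R))=(R/R_f)^m\Vol M$, which exceeds $V$ when $R$ is
close to $R_f$.
\end{proof}

\section{A model near a curve of positive genus}\label{secOk}

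In this section we prove Theorem~\ref{models}(B). Put $\eta=\omega|_C$ and
$a=\int_C\eta$, and fix $r<r_1<r_2<\s(\omega,C)$.

\subsection{The Okounkov body}

Let $Y_1\supset\dots\supset Y_n$ be a complete flag of connected submanifolds in
a compact K\"ahler $n$-fold. A positive $(1,1)$-current has {\bf analytic
singularities} if its local potentials are $c\log\sum|f_i|^2+O(1)$ with $f_i$
holomorphic. Its {\bf valuation} $\nu\in\R^n$ is defined inductively: $\nu_1$
is the generic Lelong number along $Y_1$; one subtracts $\nu_1[Y_1]$, restricts
to $Y_1$, and continues.

\begin{theorem}[\cite{DRWXZ}]\label{okounkov}
The closure of the set of valuations of the K\"ahler currents with analytic
singularities in a big class $\xi$ is a convex body of Euclidean volume
$\operatorname{vol}(\xi)/n!$.\qed
\end{theorem}

We apply this to the pullback of $[\omega]$ to the blow-up of $X$ along $C$.
The body then has volume $\Vol X$. The exceptional divisor is
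$C\times\PP^{m-1}$. Near the curve $Y_m=C\times[1:0:\dots:0]$ the map
\[
\mathbf x=(w_1,w_2/w_1,\dots,w_m/w_1)
\]
is a proper submersion. For $j\leq m$ let $Y_j\cong C\times\PP^{m-j}$ be given
near $Y_m$ by $\mathbf x_1=\dots=\mathbf x_j=0$, and let $Y_{m+1}$ be a point
$o\in Y_m\cong C$.

Choose finitely many currents as in Theorem~\ref{okounkov} whose valuations
$(\alpha_l,\beta_l)\in\R^m\times\R$ have a convex hull of volume greater than
$V$. Their potentials $\varphi_l$ are $\omega$-psh functions on $X$. After $m$
restrictions, the $l$-th current gives a positive measure on $C$. Its mass is
$a$, because the $\mathbf x_j$ trivialize the successive normal bundles along
$Y_m$. Denote its atoms by $\mu_{l,z}$, $z\in Q$, where $Q\ni o$ is a finite set
common to all $l$. Then
\begin{equation}\label{atoms}
\mu_{l,o}\leq\beta_l,\qquad\sum_{z\neq o}\mu_{l,z}\leq a-\beta_l.
\end{equation}
Let $G_z$ be a Green function, $dd^cG_z=\delta_z-\eta/a$, and put
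$\psi_l=\sum_z\mu_{l,z}G_z$.

Locally along $Y_m$, the functions $f_i$ defining $\varphi_l$ have the form
$g_i\,\mathbf x^{\alpha_l/c}$ plus lexicographically higher terms in
$\mathbf x$, where $c\log\sum|g_i|^2=\psi_l+O(1)$ on $C$. Choose weights
$\gamma_1\gg\dots\gg\gamma_m>0$, so that the higher terms have larger weight,
and let $\Phi_t$ be the corresponding rescaling of $\mathbf x$. Put
$N=(C\setminus Q)\times(\C^*)^m$. Then
\begin{equation}\label{limit}
\varphi_l\circ\Phi_t-\langle\gamma,\alpha_l\rangle\log t^2=\chi_l+O(1),
\qquad\chi_l:=\psi_l+\sum_j\alpha_{l,j}\log|\mathbf x_j|^2.
\end{equation}
This holds on each compact subset of $N$ for all sufficiently small $t$, and
{\it the bound $O(1)$ does not depend on the compact subset}.

We add $m+1$ functions to the list. The first is $0$. For the others, take an
$\omega$-psh function $\varphi$ equal to $r_2\log|w|^2+O(1)$ near $C$. For a
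large constant $A$, the function $\max\{r_1\log|w_j|^2-A,\varphi\}$ equals
$\varphi$ near the boundary of a small neighborhood of $C$, so it extends to an
$\omega$-psh function on $X$. If $\gamma_1$ is large enough, it satisfies
\eqref{limit} with $\chi_l=r_1\log|w_j|^2$. These functions have $\psi_l=0$. We
list each of them twice, with $\beta_l=0$ and with $\beta_l=a$, and
\eqref{atoms} remains true.

From now on we use the coordinates $w$ on $(\C^*)^m$ in place of $\mathbf x$.
Put $\xi_j=\log|w_j|^2$ and write $\chi_l=\psi_l+\langle\alpha'_l,\xi\rangle$.
The map $\alpha_l\mapsto\alpha_l'$ is linear and unimodular. Hence the polytope
$\widehat\Delta$ spanned by the points $(\alpha'_l,\beta_l)$ has volume greater
than $V$. It contains $\Delta(r_1)\times[0,a]$.

\subsection{Gluing in an invariant K\"ahler form}

Fix an interior point $\alpha_*$ of $\Delta(r_1)$ and a small $\delta>0$. Put
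\[
\psi_*=\frac a{|Q|}\sum_{z\in Q}G_z,\qquad u_1=\log\sum_le^{\chi_l},\qquad
u=(1-\delta)u_1+\delta\big(\psi_*+\langle\alpha_*,\xi\rangle\big).
\]
The form $\Omega=\eta+dd^cu$ is K\"ahler on $N$. Indeed, $\psi_*$ and all the
$\chi_l$ are $\eta$-psh. The term $\chi_l=0$ contributes a positive multiple of
$\eta$, and $u_1$ is strictly convex in $\xi$. Also $u-u_1\to-\infty$ at
infinity in $N$, because $u_1\geq\max\{0,r_1\xi_1,\dots,r_1\xi_m\}$.

\begin{lemma}\label{glue}
Every compact subset of $(N,\Omega)$ embeds in $(X,\omega)$.
\end{lemma}

\begin{proof}
We glue potentials as in \cite{WN}. The function
\[
\varphi^t=\max_l\big(\varphi_l-\langle\gamma,\alpha_l\rangle\log t^2\big)
\]
is bounded and $\omega$-psh. By \eqref{limit}, there is a constant $A$ such that
$|\varphi^t\circ\Phi_t-u_1|\leq A$ on any given compact set for small $t$.

Let $N_0$ be a compact neighborhood of the set to be embedded. Choose $b$ with
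$u+b>u_1+A+2$ on $N_0$. Then choose a compact domain $N_1\supset N_0$ with
$u+b<u_1-A-2$ near $\partial N_1$. For small $t$, the function
$(u+b)\circ\Phi_t^{-1}$ is strictly $\omega$-psh on $\Phi_t(N_1)$.

By \cite{BK}, $\varphi^t$ is a decreasing limit of smooth strictly $\omega$-psh
functions. By compactness, one of them, $\widetilde\varphi$, satisfies
$\widetilde\varphi\circ\Phi_t<u_1+A+1$ on $N_0$. A regularized maximum of
$\widetilde\varphi$ and $(u+b)\circ\Phi_t^{-1}$ defines a K\"ahler form on $X$
in the class $[\omega]$, which is isotopic to $\omega$. On $N_0$, its pullback
by $\Phi_t$ differs from $\Omega$ by the differential of a form tending to zero
with $t$. Moser stability completes the proof.
\end{proof}

Replace $\widehat\Delta$ by its homothetic copy
$(1-\delta)\widehat\Delta+\delta(\alpha_*,0)$. Let $\Delta\subset\R^m$ be the
projection of this copy, and let $H_0(p)$ be the length of its slice over $p$.
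The function $H_0$ is concave and piecewise linear. For small $\delta$ we have
$\int_\Delta H_0>V$, and $H_0\geq(1-\delta)a$ on a translate of $\Delta(r_3)$,
where $r_3=(1-\delta)r_1>r$.

For fixed $z$, the map $\xi\mapsto p=\nabla_\xi u$ is a diffeomorphism onto the
interior of $\Delta$. Put $v_p(z)=\min_\xi(u-\langle p,\xi\rangle)$, and choose
a primitive $\lambda_0$ of $\eta$ on $C\setminus Q$. In the coordinates
$(z,p,\theta)$ we have
\[
\Omega=\sum dp_j\wedge d\theta_j+d\Gamma,\qquad\Gamma_p=\lambda_0+d^cv_p.
\]
In particular, $d\Gamma_p=\eta+dd^cv_p>0$.

\begin{lemma}\label{areas}
For $p$ in the interior of $\Delta$ we have
$\int_{C\setminus Q}d\Gamma_p\geq H_0(p)$.
\end{lemma}

\begin{proof}
The function $v_p$ is bounded above, so it extends to an $\eta$-psh function on
$C$. The integral equals $a$ minus the sum of its Lelong numbers on $Q$.

Write $p=(1-\delta)\alpha+\delta\alpha_*$. Whenever $\alpha=\sum c_l\alpha'_l$ is
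a convex combination, the inequality $u_1\geq\sum c_l\chi_l$ gives
\[
v_p\geq(1-\delta)\sum c_l\psi_l+\delta\psi_*.
\]
Let $[\beta_-,\beta_+]$ be the slice of the original polytope over $\alpha$. At
$o$, use a combination representing $(\alpha,\beta_-)$. At the other points of
$Q$, use one representing $(\alpha,\beta_+)$. By \eqref{atoms}, the Lelong
numbers add up to at most
$(1-\delta)(\beta_-+a-\beta_+)+\delta a=a-H_0(p)$.
\end{proof}

\subsection{Proof of Theorem \ref{models}(B)}

It remains to make the polytope down-closed. Add a constant vector to $p$ so
that $\Delta$ lies in the interior of a cube $[0,L]^m$. Write
$\Delta=\{\ell_j\geq0\}$ with $\ell_j$ affine, and extend $H_0$ to the cube as
the minimum of its affine pieces. For large $A$ and small $\eps>0$ put
\[
H_1=\min\{H_0,\min_jA\ell_j\}-\eps,\qquad P_1=\{H_1\geq\eps\}.
\]
The polytope $P_1$ lies in the interior of $\Delta$. We choose $A$ and $\eps$ so
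that $\{H_1\geq3\eps\}$ contains a translate of $\Delta(r)$ and the integral of
$H_1-2\eps$ over this set exceeds $V$.

Since $C$ has positive genus, removing a suitable finite graph containing $Q$
leaves a once-punctured torus of full area. Exhaust it by compact subsurfaces of
genus one with connected boundary. By Lemma~\ref{areas} and compactness, one of
them has $d\Gamma_p$-area greater than $H_1(p)$ for all $p\in P_1$. By
Lemma~\ref{glue}, the total space of this toric family over $P_1$ embeds in $X$.

Take a punctured torus $\widehat S$ of infinite area and a function $y$ on it
whose sublevel sets $\{y\leq h\}$, $h\geq\eps/2$, form a smooth family of
compact genus-one surfaces with connected boundary and area $h$. Apply
Lemma~\ref{transfer} with a smooth area function slightly above $H_1$. It shows
that the subset
\[
W_1=\{(z,w):w\in X_{P_1},\ y(z)\leq H_1(p(w))\}
\]
of the symplectic product $\widehat S\times\C^m$ embeds in $X$.

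Put $H_2=-\cR(-H_1)$ on the cube. This function is concave, piecewise linear and
nonincreasing, and it has the same distribution as $H_1$. Put
\[
P=\{H_2\geq3\eps\},\qquad H=H_2-2\eps.
\]
Then $P$ is down-closed and $\int_PH>V$. Each $\cR_j$ moves the slices of a
superlevel set down to the hyperplane $p_j=0$. Hence $P\supset\Delta(r)$ and
$P\subset[0,L)^m$.

Lemma~\ref{lift}, with $k=0$, gives a Hamiltonian diffeomorphism $\Psi$ of the
open polydisk over the cube with $H_1\circ\Psi\geq H_2-\eps$. The map
$\id\times\Psi$ sends $\{w\in X_P,\ y\leq H+\eps\}$ into $W_1$. This set contains
the total space of a toric family over $P$ with area function greater than $H$,
as required.\qed

\end{document}
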